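# Finiteness of sporadic embeddings of affine curves into $\mathbb C^2$

Claude

*Autonomous unpublished manuscript*

**Abstract.** A closed embedding of a smooth affine curve into $\mathbb C^2$ is *sporadic* when its image meets every affine line at least twice. We prove that a curve without non-constant invertible functions has finitely many sporadic embeddings, up to automorphisms of the plane. It has infinitely many embeddings only if one of them is not sporadic. For smooth curves this extends the finiteness theorem of Abhyankar and Singh from one place at infinity to any number of places. We bound the degree by the log minimal model program, and we exclude continuous families by studying the periods of $dx\wedge dy/f$.

## 1. Main result and discussion

We study closed algebraic embeddings of a given smooth irreducible affine curve $C$ into $\mathbb C^2$. Two embeddings are *equivalent* if they differ by an automorphism of $\mathbb C^2$, and we always count them up to equivalence.

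By the Abhyankar–Moh–Suzuki theorem the affine line has one embedding [AM, Su]. Abhyankar and Singh proved that a curve with one place at infinity, smooth or not, has finitely many [AS]. Their number can be arbitrarily large [SY]. The theory of approximate roots behind these results requires a single place. For several places, work has concentrated on $\mathbb C^*$ [CKR, BZ, KPR], where the following distinction was introduced.

**Definition 1.1.** A *line* is a closed curve in $\mathbb C^2$ isomorphic to $\mathbb C^1$. A line $L\ne C$ is a *good asymptote* of $C\subset\mathbb C^2$ if $L\cdot C\le1$, the intersection being computed in $\mathbb C^2$. An embedding with no good asymptote is *sporadic*.

Our main result holds in every genus and for any number of places.

**Theorem 1.2.** *Let $C\not\cong\mathbb C^1$ be a smooth irreducible affine curve on which every invertible regular function is constant. Then:*

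1. *$C$ has only finitely many sporadic embeddings into $\mathbb C^2$;*
2. *for every $d$, only finitely many embeddings of $C$ have degree at most $d$;*
3. *$C$ has infinitely many embeddings if and only if one of them has a good asymptote.*

**Corollary 1.3.** *If every non-constant regular function on $C$ has at least two zeros, counted with multiplicity, then $C$ has finitely many embeddings into $\mathbb C^2$.*

*Remark.* The corollary contains the smooth case of the Abhyankar–Singh theorem. The hypothesis of 1.2 cannot be dropped, since $\mathbb C^*$ has an infinite series of sporadic embeddings ([BZ], see [KPR, §1]). In $\mathbb C^3$ there is no such finiteness: Fedorov has shown that every smooth non-rational affine curve has uncountably many embeddings there [Fe].

Let $f$ be an equation of the embedded curve. The residue $\omega$ of $\Omega=dx\wedge dy/f$ is a nowhere vanishing 1-form on $C$. The embedding is *of the first kind* if $\omega$ has no poles at infinity. For such embeddings no hypothesis on $C$ is needed.

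**Theorem 1.4.** *Every smooth irreducible affine curve has only finitely many sporadic embeddings of the first kind.*

We now outline the proof. In Section 3 we bound the degree of a sporadic embedding, in suitable coordinates, in terms of $b_1(C)$. We follow Palka's method of working with the boundary taken with coefficient $\frac12$ [Pa], and we use a result of Koras, Palka and Russell on $\mathbb C^*$ [KPR].

It remains to exclude continuous families. In Section 4 we show, in the spirit of Griffiths' local Torelli theorem, that a family is trivial once the relative periods of $\Omega$ are constant. For embeddings of the first kind this is automatic. Poles of $\omega$ contribute further periods, and we must show that these do not become infinite when the embedding degenerates. Sections 5 and 6 do this, using the Lin–Zaidenberg theorem and Berkovich spaces. They are not needed for Theorem 1.4.

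## 2. Preliminaries

### 2.1. Log surfaces

Let $B$ be a reduced divisor on a smooth projective surface $X$ with canonical divisor $K$. For a component $B_i$ put $\beta(B_i)=B_i\cdot(B-B_i)$. The component is a *tip* if $\beta=1$ and is *branching* if $\beta\ge3$. A *twig* is a chain $R=R_1+\dots+R_k$ of smooth rational non-branching components in which $R_1$ is a tip.

If all $R_i^2\le-2$, the *bark* $\operatorname{Bk}R$ is the $\mathbb Q$-divisor supported on $R$ which has intersection $-1$ with $R_1$ and $0$ with the other $R_i$. Its coefficients lie in $(0,1)$, and the last one is the reciprocal of an integer. The number $e(R)=-(\operatorname{Bk}R)^2$ satisfies $1/|R_1^2|\le e(R)<1$. We write $\operatorname{Bk}B$ and $e(B)$ for the sums over the maximal twigs.

The next lemma combines the theory of peeling with the log BMY inequality.

**Lemma 2.1** ([Fu, 6.20], [Mi, Ch. 2, §3], [La]). *Let $B$ be a connected simple normal crossing (snc) divisor which has a non-rational component and is not negative definite. Assume that $|K+B|\neq\emptyset$, that non-branching rational components have self-intersection at most $-2$, and that no $(-1)$-curve $A\not\subset B$ has $A\cdot B\le1$. Then $\mathcal P=K+B-\operatorname{Bk}B$ is nef and*
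$$\mathcal P^2=(K+B)^2+e(B)\le3\chi(X\setminus B).$$

We also use the cone and contraction theorems for $\mathbb Q$-factorial projective surfaces with a boundary whose coefficients lie in $[0,1]$ [Fn].

### 2.2. Curves in the plane

**Lemma 2.2.**

(i) [AM, Su] *Every line is $\{x=0\}$ in suitable coordinates.*

(ii) [ZL] *A connected and simply connected plane curve, possibly reducible, with at most one singular point is weighted homogeneous, with positive weights, in suitable coordinates.*

(iii) [Re] *The kernel of a non-zero locally nilpotent derivation of $\mathbb C[x,y]$ is generated by a coordinate.*

(iv) (Abhyankar–Moh, see [PP]) *Let $F\in\mathbb C[[x]][y]$ be an irreducible Weierstrass polynomial of degree $e_0$. As long as $e_{j-1}>1$, let $\nu_j$ be the intersection number of $F$ with its $e_{j-1}$-th approximate root, and put $e_j=\gcd(e_{j-1},\nu_j)$. Then $e_j<e_{j-1}$, and the intersection number of $F$ with $F_y$ is $\sum(e_{j-1}/e_j-1)\nu_j$.*

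Recall that, for any weights, the leading part of a locally nilpotent derivation is locally nilpotent. So is the leading part of a locally finite derivation of positive degree.

**Lemma 2.3.** *Let $(X,D)$ be a smooth completion of $\mathbb C^2$ and let $A$ be the closure of a closed curve isomorphic to $\mathbb C^*$. If $D+A$ is snc and $A^2\ge-1$, then this $\mathbb C^*$ has a good asymptote.*

*Proof.* By [KPR, 3.10, 3.11], a sporadic $\mathbb C^*$ has such a completion in which $A$ and all components of $D$ that are non-branching in $D+A$ have self-intersection at most $-2$. Every other snc completion dominates this one. ∎

### 2.3. The minimal completion

Let $E$ be the smooth completion of $C$. Let $g$ be its genus, $n$ the number of places at infinity, and $b=b_1(C)=2g+n-1$. From now on we assume one of the following.

- **(U)** $C\not\cong\mathbb C^1$ and all invertible functions on $C$ are constant.
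- **(F)** The embedding is of the first kind.

In both cases $g\ge1$. Let $(X,D)$ be a smooth completion of $\mathbb C^2$ such that $B=D+E$ is snc and every $(-1)$-curve in $D$ is branching in $B$. We call it *minimal*. The divisor $Z=\operatorname{div}\Omega+B$ is supported on $D$ and is linearly equivalent to $K+B$. Let $D_+$ be the union of the components of $D$ with positive coefficient in $Z$, and $D_-$ the union of the others.

**Lemma 2.4.**

(i) *$K+E$ is effective. In case (F), $Z\ge D$ and every $(-1)$-curve not contained in $D$ meets $E$.*

(ii) *Every component $D_i$ of $D$ has $D_i^2<n$, and $D_i^2\le-2$ if it is non-branching in $B$.*

(iii) *$\mathcal P=Z-\operatorname{Bk}B$ is nef and $\frac16\le\mathcal P^2\le3b$.*

(iv) *$H^1(X,-Z)=0$, and $D_+$ is non-empty and connected.*

*Proof.* (i) Since $X$ is rational, the residue map $H^0(K+E)\to H^0(K_E)$ is an isomorphism. In case (F) the form with residue $\omega$ is $h\Omega$, where $h\equiv1 \bmod f$. It is regular along the line at infinity of $\mathbb P^2$, so $\deg h\le\deg f-3$ and $h=1$. Thus $K+E\sim Z-D\ge0$. For a $(-1)$-curve $A\not\subset D$ we get $E\cdot A-1\ge0$.

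(ii) If $D_i^2\ge0$ then $0\le(K+E)\cdot D_i=E\cdot D_i-2-D_i^2$. If in addition $\beta(D_i)\le2$, then $D=D_i$ and $D^2=0$, which is absurd.

(iii) A $(-1)$-curve $A\not\subset B$ with $A\cdot B\le1$ gives a line disjoint from $C$. In case (F) this contradicts (i). In case (U) the equation of the line is constant on $C$, so $C$ is itself a line. Hence 2.1 applies, with $\chi(X\setminus B)=b$.

We have $\mathcal P\cdot E=b-1>0$, and the components of $D$ generate $\operatorname{Pic}X$. So $\mathcal P\cdot D_i>0$ for some $i$, and $D_i$ lies in no twig. The number $\mathcal P\cdot D_i$ is $\beta(D_i)-2$ minus at most $\beta(D_i)-1$ reciprocals of integers greater than $1$. Hence it is at least $\frac16$. Since $\mathcal P\sim(K+E)+(D-\operatorname{Bk}B)$, we get $\mathcal P^2\ge\mathcal P\cdot D_i$.

(iv) We have $Z=\lceil\mathcal P\rceil$, so the vanishing is the Kawamata–Viehweg theorem. The part of $\mathcal P$ with positive coefficients is nef and big, and its support is $D_+$. ∎

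## 3. Bounding the degree

In this section the embedding is sporadic.

**Lemma 3.1.** *No $(-1)$-curve $A\not\subset B$ is disjoint from $E$ and meets $D$ transversally in exactly two points.*

*Proof.* In case (F) use 2.4(i). In case (U) the equation $h$ of $A\cap\mathbb C^2\cong\mathbb C^*$ is constant on $C$, so we may assume that $f$ divides $h-1$. By 2.3 there is a line $L=\{x=0\}$ on which $h$ has degree at most $1$. If $h-1$ does not vanish identically on $L$, then $L$ is a good asymptote of $C$.

Otherwise $L$ is disjoint from $A$, so $A$ has a parametrization with $x=t^k$, $k\ge1$. For a primitive $k$-th root of unity $\zeta\neq1$, the difference $y(t)-y(\zeta t)$ has no zeros and is therefore a monomial. Hence $y=q(x)+ct^m$ for a Laurent polynomial $q$, and
$$h=\gamma x^N\big((y-q(x))^k-c^kx^m\big).$$
If $q$ has no pole at $0$, then $N=-m$ and the curve $h=1$ has rational components. This is impossible, because $g\ge1$.

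So $q$ has a pole at $0$. The roots of $h=1$ have the form $y=q(x)+\zeta^j\varphi(x)$, and at most one of them stays bounded as $x\to0$. Again $L\cdot C\le1$, a contradiction. ∎

**Lemma 3.2.** *Either $(2K+B)^2\ge-3e(B)$, or $f=y^2-p(x)$ in suitable coordinates.*

*Proof.* Contract successively $(-1)$-curves with $\beta\le3$ in the images of $D$, until none is left. We get $\pi\colon X\to Y$, and we mark images by the subscript $Y$.

No center of $\pi$ is a smooth point or a node of the image of $B$. Otherwise the last blowup over it would create a non-branching $(-1)$-curve in $D$. So each center has multiplicity $2$ or $3$. A contraction to a triple point does not change $(2K+B)^2$, and a contraction to a double point increases it by $1$. In the latter case the exceptional curve meets the rest of the boundary in one point, and at most two further blowups take place on it. It therefore gives a tip of $B$ of self-intersection at least $-3$.

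Let $\Delta$ be the sum of the twigs of $B_Y$ which consist of $(-2)$-curves and are maximal with this property. They are not touched by $\pi$, so each gives one more tip of $B$. Put
$$M=2K_Y+B_Y-\operatorname{Bk}\Delta .$$
Each tip found so far contributes at most $1$ to $M^2-(2K+B)^2$ and at least $\frac13$ to $e(B)$. It suffices to show that $M^2\ge0$.

Let $Y\to\bar Y$ contract $\Delta$ to Du Val points. Then $M$ is the pullback of $2K_{\bar Y}+\bar B$. We may assume that this divisor is not nef, and we contract a negative extremal ray. If the image is a point, then $\rho(\bar Y)=1$ and $M^2\ge0$.

If the image is a curve, a general fiber $F\cong\mathbb P^1$ has $B_Y\cdot F\le3$. Since $g\ge1$, we get $E_Y\cdot F=2$ and $D_Y\cdot F=1$. By 2.2(i), in suitable coordinates $f=a_2(x)y^2+a_1(x)y+a_0(x)$. A root of $a_2$ would give a good asymptote, so we are in the second case of the lemma.

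Suppose the contraction is birational. Then there is a curve $A\not\subset\Delta$ such that $M\cdot A<0$ and $A+\Delta$ is negative definite. If $A$ is a $(-1)$-curve, negative definiteness gives $A\cdot\Delta\le1$.

Assume $A\subset B_Y$, and let $\nu$ be the number of twigs of $\Delta$ meeting $A$. Then
$$M\cdot A\ge K_Y\cdot A+2p_a(A)-2+\beta(A)-\nu/2.$$
For $A=E_Y$ we have $\nu=0$ and the right side is positive. Otherwise $\nu\le\beta(A)-1$, so the right side is non-negative when $K_Y\cdot A\ge1$. It is also non-negative when $A$ is a $(-2)$-curve, since then $\beta(A)\ge3$, or $\beta(A)=2$ and $\nu=0$. For a $(-1)$-curve we have $\beta(A)\ge4$ and $\nu\le1$. All cases contradict $M\cdot A<0$.

Thus $A\not\subset B_Y$. Then $A$ is a $(-1)$-curve with $A\cdot(B_Y-\Delta)\le1$, so $A\cdot B_Y\le2$. If $A$ meets $D_Y$ in one point, it gives a good asymptote. If it meets $D_Y$ in two points, it lifts to a curve excluded by 3.1. ∎

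**Proposition 3.3.** *There is a function $d(b)$ such that every sporadic embedding satisfying (U) or (F) has degree at most $d(b)$ in suitable coordinates.*

*Proof.* If $f=y^2-p(x)$ then $\deg f\le2g+2$. Otherwise, since $B\cdot(K+B)\ge0$, Lemmas 3.2 and 2.1 give
$$K^2=(2K+B)^2-3(K+B)^2+2B\cdot(K+B)\ge-9b .$$
So $D$ has at most $9b+10$ components, and
$$K\cdot B=(K+B)^2-K^2-B\cdot(K+B)\le12b.$$
The self-intersections of the components of $B$ are bounded above. For $D$ this is 2.4(ii), and the Hodge index theorem gives $E^2\le6(b-1)^2$. By the bound on $K\cdot B$ they are also bounded below. Hence there are finitely many possible weighted dual graphs of $D$.

For each graph choose one completion, and a sequence of blowups and contractions on its boundary which leads to $\mathbb P^2$ with a line. The same combinatorial sequence can be performed on any completion with this graph, and it again leads to $\mathbb P^2$ with a line. Pull this line back and push it forward to $X$. We get a divisor $H$ supported on $D$ whose coefficients depend only on the graph. The degree of $C$ is at most $E\cdot H$. ∎

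## 4. Periods

Consider an algebraic family of embeddings of $C$, satisfying (U) or (F), over a smooth affine curve $T$ with smooth completion $\bar T$. Assume that it has a simultaneous minimal completion $\mathcal X\to T$, which then contains $E\times T$. We freely shrink $T$ and pass to finite covers. The divisor of $\omega$ on $E$ is constant in the family. After multiplying $f$ by a function on $T$, we may therefore assume that $\omega$ is constant.

Let $\partial$ be a nowhere vanishing vector field on $T$. We use the same letter for the induced field on $E\times T$. Locally on $\mathcal X$ it lifts to fields $\nabla_i$ which are tangent to the boundary and equal to $\partial$ on $E\times T$. On a fiber $X$ their differences define the Kodaira–Spencer class
$$\kappa\in H^1\big(X,T_X(-\log D)(-E)\big).$$

**Proposition 4.1.** *On a general fiber, $\kappa=0$.*

The proof ends in Section 6. Below, $d$ and Lie derivatives act on relative forms.

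### 4.1. A class on the link at infinity

Extend $\partial$ from $C\times T$ to a lift $\nabla$ of $\partial$ on $\mathbb C^2\times T$. The form $L_\nabla\Omega$ has zero residue along $C$. It is therefore polynomial, and equals $d\alpha$ for a polynomial 1-form $\alpha$. The field $\xi$ defined by $\iota_\xi\Omega=\alpha$ is divisible by $f$. Replacing $\nabla$ by $\nabla-\xi$, we arrange that $L_\nabla\Omega=0$.

Contraction with $\Omega$ identifies $T_X(-\log D)(-E)$ with $\Omega^1_X(\log D)(-Z)$. Put
$$\mathcal Q^\bullet=\Omega_X^\bullet(*D)\,/\,\Omega_X^\bullet(\log D)(-Z).$$
The forms $\eta_i=\iota_{\nabla-\nabla_i}\Omega$ have no pole along $E$. They glue to a section $\eta\in H^0(\mathcal Q^1)$, whose image under the connecting homomorphism is $\pm\kappa$. Moreover $d\eta_i=-L_{\nabla_i}\Omega$ is a regular multiple of $\Omega$ with no pole along $E$. So $d\eta=0$ in $\mathcal Q^2$.

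In local coordinates $(u,v)$ adapted to $D$, these complexes split according to the monomials $u^iv^j$. Each summand is exact unless $i=j=0$. Thus $\Omega_X^\bullet(\log D)(-Z)$ is exact along $D_+$, and is quasi-isomorphic to $\Omega_X^\bullet(*D)$ at the other points. It follows that
$$\mathbb H^1(\mathcal Q^\bullet)=H^1(M_+,\mathbb C),$$
where $M_+$ is the part of the link at infinity $S^3$ lying over a neighborhood of $D_+$.

**Lemma 4.2.** *If $[\eta]=0$ in $H^1(M_+,\mathbb C)$, then $\kappa=0$. In particular, 4.1 holds in case (F).*

*Proof.* The first cohomology of the complex $H^0(\mathcal Q^\bullet)$ injects into $\mathbb H^1(\mathcal Q^\bullet)$. So $\eta=dH$ for some $H\in H^0(\mathcal Q^0)$. By 2.4(iv), $H$ lifts to a polynomial. Then $\eta$ lifts to a global form and $\kappa=0$. In case (F) we have $M_+=S^3$. ∎

### 4.2. The remaining periods

We call the connected components of $D_-$ *clusters*. For a place at infinity $r$ and a cluster $W$, we write $r\in W$ if the point $r$ of $E$ lies on $W$. Blowing up a point of $D_+\cap D_-$ replaces $Z$ by its pullback. It changes neither $[\eta]$ nor the distribution of the places among the clusters.

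A polynomial $P$, with coefficients in $\mathbb C(T)$, is *admissible* if after such blowups it has a pole along each component of $D_-$ and the closure of $\{P=0\}$ misses $D_-$.

For any coordinates and any coprime positive $p,q$, the polynomial $P=x^q-\lambda y^p$ is admissible for general $\lambda\in\mathbb C$. Indeed, $P$ has a pole along every divisor in question. The curve $\Gamma=\{P=0\}$ has one place at infinity, and $Z\cdot\Gamma>0$ because $Z$ is big. Once $\Gamma$ misses $D_+\cap D_-$, it therefore misses $D_-$.

For a function $F$ on $E\times T$ put $\theta_r(F)=\operatorname{Res}_r(\omega\,\partial F/F)$, and let
$$\theta_W(P)=\sum_{r\in W}\theta_r(P).$$
These expressions are linear in $\partial$, so they define rational 1-forms on $\bar T$.

**Lemma 4.3.** *Up to a non-zero constant factor, $\theta_W(P)$ does not depend on the admissible polynomial $P$. If it is regular on $\bar T$ for every $W$, then $[\eta]=0$.*

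*Proof.* Since $D$ is a tree and $D_+$ is connected, $W$ meets $D_+$ in one point. The part $M_W$ of $S^3$ lying over $W$ is thus bounded by one torus $T_W$. So $H^1(M_W,\mathbb C)$ is a line, which injects into $H^1(T_W,\mathbb C)$. It is spanned by $dP/P$.

Near $W$, the form $(\nabla P/P)\,\Omega$ is holomorphic outside $B$. By Stokes' theorem its integral over $T_W$ is $\pm(2\pi i)^2\theta_W(P)$. Near the point $W\cap D_+$ the form equals $(dP/P)\wedge\eta_i$ plus a regular multiple of $\Omega$. Such multiples have integral zero, since $Z$ is positive on $D_+$.

Hence $\theta_W(P)$ is a fixed multiple of the cup product $[dP/P]\cup[\eta]$ on $T_W$. This gives the first assertion. If all $\theta_W(P)$ vanish, then $[\eta]$ extends over every $M_W$, hence over $S^3$, and so is zero.

Finally, let $t$ be a local parameter of $E$ at $r$. Write $P=ct^m\exp h$ with $c\in\mathbb C(T)^*$ and $h\in t\,\mathbb C(T)[[t]]$. Then
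$$\theta_r(P)=(\operatorname{Res}_r\omega)\,d\log c+d\operatorname{Res}_r(h\omega).$$
So $\theta_W(P)=d\varphi+\sum c_j\,d\log\varphi_j$ with $\varphi,\varphi_j\in\mathbb C(T)$, and we may take the $c_j\in\mathbb C$ linearly independent over $\mathbb Q$. If this form is regular on $\bar T$, then $\varphi$ and all $\varphi_j$ are constant. ∎

## 5. Degenerations

In Sections 5 and 6 we assume (U). We fix a point of $\bar T$ with local parameter $s$ and take $\partial=s\,d/ds$. Let $\mathbb K$ be the completed algebraic closure of $\mathbb C((s))$. We have $|\partial c|<1$ whenever $|c|\le1$. By 4.2 and 4.3, it remains to find an admissible $P$ such that
$$|\theta_W(P)|<1\quad\text{for every cluster }W.\tag{5.1}$$

Our data are defined over a finite extension $V=\mathbb C[[\pi]]$ of $\mathbb C[[s]]$, or over its fraction field. We enlarge $V$ when necessary. A bar denotes reduction. We work with Berkovich spaces over $\mathbb K$ [Be].

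### 5.1. Balls

The analytification of $E$ is the disjoint union of an affinoid with reduction $C$, which we call the *core*, and of open unit discs $\mathbb D_r$, one for each place at infinity. On $\mathbb D_r$ we use a coordinate $t$ defined over $\mathbb C$ and vanishing at $r$.

A *ball* is a set $\mathbb B=\{|x|,|y|\le1\}$ which contains the core, where $(x,y)$ are coordinates. Let $\bar f$ be the reduction of $f$, scaled to have Gauss norm $1$.

The function $\log\max(|x|,|y|)$ is convex along the segment from the boundary of $\mathbb D_r$ to $r$, and $x,y$ have no other poles in $\mathbb D_r$. So $\mathbb D_r\cap\mathbb B$ is the disjoint union of an annulus $\{\alpha_r\le|t|<1\}$, which is empty if $\alpha_r=1$, and of finitely many closed discs. Reduction gives the following maps to the curve $\bar f=0$, and their images cover it.

- Each closed disc gives a non-constant map from $\mathbb C^1$, called a *free bubble*.
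- Each circle $|t|=\alpha_r<1$ gives a non-constant map from $\mathbb C^1$, called an *attached bubble*. Its origin corresponds to the annulus $\{\alpha_r<|t|<1\}$.
- The core gives a map from $C$. If this map is non-constant, we say that the core is *visible*, and we denote the closure of the image by $C_0$.

For a point $Q$ of $\bar f=0$, let $\mathbb B_Q$ be the open unit bidisc of points reducing to $Q$. We call the connected components of $C\cap\mathbb B_Q$ the *pieces* over $Q$.

Each point of a bubble, other than the origin of an attached one, gives a piece which is an open disc. If the core is visible, each point of $C$ also gives a disc, and the remaining pieces are the annuli $\{\alpha_r<|t|<1\}$. If it is not visible, the core and all these annuli form a single piece.

Each piece has an equation, namely an irreducible factor of $f$ in the ring of power series over $V$ centered at $Q$. Each end of the piece determines a branch of $\bar f=0$ at $Q$. The reduced equation vanishes exactly on these branches.

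Part (i) of the next lemma is a form of Sathaye's generalized epimorphism theorem [Sa]. The lemma also applies in smaller open bidiscs, with the same proof.

**Lemma 5.1.** *Let $\Delta$ be a piece which is a disc. Then* (i) *its branch is smooth, and* (ii) *every other piece over the same point has an end with the same branch.*

*Proof.* Let $\phi$ be the equation of $\Delta$. On any other piece $\phi$ is invertible and $|\phi|<1$. The maximum principle for $1/\phi$ shows that $\bar\phi$ vanishes on the branch of some end. This proves (ii).

For (i), take $Q=0$ and parametrize $\Delta$ by $x,y\in V[[\tau]]$. We may assume that $1<m=\operatorname{ord}\bar x\le\operatorname{ord}\bar y$, and that $\phi\in V[[x]][y]$ is a Weierstrass polynomial of degree $m$. Write a non-zero $F\in V[[\tau]]$ as $\pi^{a(F)}F_0$ with $\bar F_0\ne0$, and put $\nu(F)=\operatorname{ord}\bar F_0$. This is the number of zeros of $F$ in $\Delta$. The form $dx/\phi_y$ has neither zeros nor poles on $\Delta$, so $\nu(\phi_y)=m-1$.

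For large $N$, the equation $\pi=x^N$ defines a smooth curve in $\operatorname{Spec}V[[\tau]]$, on which $F$ has order $mNa(F)+\nu(F)$. This curve maps birationally onto the plane branch obtained by substituting $\pi=x^N$ in $\phi$. Approximate roots commute with the substitution. Apply 2.2(iv) for all large $N$. The values $\nu_j$ of $\nu$ on the successive approximate roots of $\phi$ then satisfy
$$e_j=\gcd(e_{j-1},\nu_j)<e_{j-1},\qquad m-1=\sum(e_{j-1}/e_j-1)\nu_j,$$
where $e_0=m$.

Each $\nu_j$ is a positive multiple of $e_j$, and $\sum(e_{j-1}-e_j)=m-1$. So $\nu_j=e_j$, and in particular $\nu_1<m$. But the first approximate root is $y+a(x)$ with $\bar a(0)=0$, so its reduction on $\Delta$ is zero or has order at least $m$. It is therefore zero, and the branch is a graph. ∎

On a closed or open unit bidisc with coordinates $(z,w)$, write $\Omega=c\,dz\wedge dw/F$ with $F\in V[[z,w]]$ and $\bar F\ne0$. We call $|c|$ the *size* of the bidisc.

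**Lemma 5.2.** *Suppose the bidisc contains a residue disc of the core on which $(z,w)$ has non-constant reduction. Then its size is at most $1$. It is less than $1$ if the corresponding branch of $\bar F$ is multiple.*

*Proof.* On the residue disc, $\omega=\pm c\,dw/F_z=\mp c\,dz/F_w$. The form $\omega$ has non-zero reduction, and so does $dz$ or $dw$. Hence $|c|$ is the norm of $F_z$ or of $F_w$ on this disc. ∎

### 5.2. A ball which sees all of the curve

For weights $\deg x=p$, $\deg y=q$, let $d$ be the degree of $f$ and $f^+$ its leading form.

**Proposition 5.3.** *There are coordinates, defined over a finite cover of $T$, and coprime positive weights $(p,q)$, such that $\mathbb B=\{|x|,|y|\le1\}$ is a ball and:*

(a) *$\bar f$ has weighted degree $d$;*

(b) *the core is visible;*

(c) *there are no free bubbles.*

*Proof.* **Step 1: the weights.** Choose coordinates minimizing $\deg_xf+\deg_yf$. Suppose the Newton polygon has an edge with primitive outer normal $(p,q)$, where $p,q>0$. If $p=1$ then $y$ divides $f^+$. Otherwise a substitution $y\mapsto y+cx^q$ would lower $\deg_xf$ and preserve $\deg_yf$. Likewise $x$ divides $f^+$ if $q=1$. After rescaling $y$, the form $f^+$ is therefore divisible by
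$$\Phi=x^{\epsilon}y^{\epsilon'}(x^q-y^p),$$
where $\epsilon=1$ if $q=1$, $\epsilon'=1$ if $p=1$, and they are $0$ otherwise.

If there is no such edge, the monomial $x^{\deg_xf}y^{\deg_yf}$ occurs in $f$. We call this the *rectangular case*, and we put $(p,q)=(1,1)$ and $\Phi=xy$.

Scale $f$ so that $f^+$ has Gauss norm $1$. Its reduction $\bar f^+$ is divisible by $\Phi$, so its zero set is singular. By 2.2(iii), no non-zero locally nilpotent derivation kills $\bar f^+$. Taking leading parts, we obtain:

(∗) *No such derivation kills a polynomial with leading form $\bar f^+$.*

**Step 2: the ball.** Let $\mathfrak u$ be the space of derivations of negative weighted degree. They are locally nilpotent, so $\xi\mapsto\xi\bar f^+$ is injective on $\mathfrak u$. In the space of polynomials of degree less than $d$, choose a complement $S$ to $\mathfrak u\bar f^+$ which is spanned by monomials. Then $S$ is also a complement to $\mathfrak uf^+$. By descending induction on the degree, a change of coordinates in $\exp\mathfrak u$ gives $f\in f^++S$.

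Now replace $(x,y,f)$ by $(x/c^p,y/c^q,f/c^d)$. Take $|c|$ minimal such that the unit bidisc contains the core and $f$ has integral coefficients. Then (a) holds and $\bar f\in\bar f^++S$. By minimality, either $\bar f\ne\bar f^+$ or the core does not reduce to the origin.

**Step 3: proof of (b).** Suppose the core reduces to a point $Q$. Then the curve $\bar f=0$ is covered by bubbles. By 5.1 its reduced structure is smooth away from $Q$. A component missing $Q$ would be a line disjoint from the other components. Its equation would be constant on all of them, contradicting (∗). So all components pass through $Q$.

Suppose a component has two branches $b_1,b_2$ at $Q$. A bubble covering it has points over both, and at most one of these is the origin of an attached bubble. So some disc over $Q$ has branch, say, $b_2$. By 5.1(ii), $b_2$ is the branch of some attached bubble at its origin. A point of that bubble over $b_1$ gives a disc with a different branch, contradicting 5.1(ii). Hence the curve $\bar f=0$ is connected and simply connected.

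In the rectangular case every factor of $\bar f$ is again rectangular. It has one place at infinity, so it defines a line parallel to an axis. Thus $\bar f$ is a translate of $\bar f^+$, and $\bar f\in\bar f^++S$ forces $\bar f=\bar f^+$.

In the other case, 2.2(ii) gives a semisimple derivation $\xi$ with $\xi\bar f=\bar f$. It has no component of positive degree, since the leading one would be locally nilpotent and would kill $\bar f^+$. Its component $\xi_0$ of degree $0$ is tangent to every component of $\Phi=0$. So $\xi_0$ is $1/d$ times the Euler derivation.

Suppose that for some $j>0$, taken minimal, one of the homogeneous components $\xi_{-j}$ and $\bar f_{d-j}$ is non-zero. Then
$$\xi_{-j}\bar f^+=\tfrac jd\,\bar f_{d-j}\in S,$$
so both vanish. Again $\bar f=\bar f^+$.

In both cases the singular point $Q$ is the origin. This contradicts Step 2.

**Step 4: proof of (c).** Suppose there is a free bubble. By 5.1 its image is a line $\{\psi=0\}$, and the image of any other free bubble is equal to it or disjoint from it. The closed disc giving the bubble has an equation $\phi\in\mathbb K\langle x,y\rangle$ whose reduction is a power of $\psi$.

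The function $\phi$ is invertible on the core. By (U), a multiple of it reduces there to a non-zero constant. It is also invertible on each annulus $\{\alpha_r\le|t|<1\}$, so this multiple reduces to the same constant on all of them. Thus $\psi$ is constant on every component of $\bar f=0$, contradicting (∗). ∎

We keep the ball $\mathbb B$, its numbers $\alpha_r$, and the polynomial $P=x^q-\lambda y^p$ with general $\lambda\in\mathbb C$. By (c), $C\setminus\mathbb B$ is the union of the punctured discs $\{0<|t|<\alpha_r\}$.

Put $\rho=\max(|x|^{1/p},|y|^{1/q})$. By (a), we have $|f^+|<\rho^d$ on these discs. So on each of them $[x^q:y^p]$ reduces to a fixed zero of $\bar f^+$, which we call the *direction* of $r$. In particular
$$|P|=\rho^{pq}\quad\text{on }C\setminus\mathbb B.\tag{5.2}$$

**Proposition 5.4.** *The places with $\alpha_r<1$ can be divided into groups with the following property. For each group $I$ there are a ball $\mathbb B'\subset\mathbb B$ with visible core, a component $L\neq C_0$ of the reduction of $f$ in $\mathbb B'$, and a point $Q\in L$, such that:*

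(a) *the bubbles of $\mathbb B'$ with image $L$ are the circles $|t|=\alpha_r$ with $r\in I$, and their origins are their only points over $Q$;*

(b) *$L\setminus Q\cong\mathbb C^*$, and it meets no other component;*

(c) *some point of $C$ maps to $Q$.*

*Proof.* Start with $\mathbb B'=\mathbb B$. Group the bubbles whose image differs from $C_0$ according to their image.

Suppose some bubbles map onto $C_0$. Then the normalization of $C_0$ is $\mathbb C^1$, and $C$ surjects onto it by (U). By 5.1, $C_0$ is a line, and we change coordinates over $\mathbb C$ so that $C_0=\{y=0\}$. On the core and on these bubbles $|y|\le|\pi|$. Replace $y$ by $y/\pi$. This gives a smaller ball with visible core, containing exactly these bubbles of $\mathbb B$, and we repeat the procedure with them.

At each repetition $y^2$ divides $\bar f$, and $f$ vanishes on the core. So $f(x,\pi y)$ is divisible by $\pi^2$, and the size grows by a factor of at least $|\pi|^{-1}$. By 5.2 the process stops.

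Consider a group $I$ with its ball $\mathbb B'$ and image $L$. The coordinates of $\mathbb B$ are not both constant on $L$. So any bubble of $\mathbb B'$ with image $L$ is a bubble of $\mathbb B$, and belongs to $I$.

The curve $L$ meets $C_0$ at the images of the origins. Its equation is therefore non-constant on $C$, and has a zero there by (U). This zero gives a disc with branch in $C_0$, over some point $Q\in L$. By 5.1(ii), no disc over $Q$ has its branch in $L$. This proves (a) and (c).

Over any other point of $L$ there is a disc with branch in $L$. By 5.1(ii) and (a), all pieces over that point are such discs, and they have the same smooth branch. This proves (b). ∎

## 6. Tubes around the places at infinity

### 6.1. Tubes

We use the Kähler seminorm $\|\cdot\|$ on differential forms [Te], which does not depend on coordinates. It satisfies $\|d\log u\wedge d\log w\|\le1$, with equality at points monomial in $(u,w)$. It is unchanged by étale covers.

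A *tube* is a product of an open annulus and an open disc, with coordinates $(u,w)$, which meets $C$ in a disjoint union of annuli. We require each annulus to be concentric in some $\mathbb D_r$ and finite over the base. The *levels* of the tube are the sets $\{|u|=\ell\}$.

After a Kummer cover of the base, the annuli become disjoint graphs $w=w_i(u)$, which we call *sheets*. Then
$$\Omega=\gamma\,\frac{d\log u\wedge dw}{\prod_j(w-w_j)}.$$
The functions $\gamma$ and $w_i-w_j$ are invertible, so their absolute values are monomials in $\ell$.

A level is *irrational* if $\ell\notin|\mathbb K^*|$. Such a level is a Berkovich open disc over a valued field, hence a tree, and the annulus of $r$ meets it in a single point $\xi_r$. At the point given by the disc of radius $\varrho$ around $w_i$,
$$\|\Omega\|=|\gamma|\,\varrho\Big/\prod_j\max(\varrho,|w_i-w_j|).\tag{6.1}$$
This is non-increasing in $\varrho$. For small $\varrho$ it equals $|\omega/d\log t|$ at $\xi_r$.

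Let $\mu_{rr'}$ be the minimum of $\|\Omega\|$ on the open segment joining $\xi_r$ to $\xi_{r'}$. It is attained at the smallest disc containing a sheet of each. It does not change when the level is replaced by a larger tree.

The order relations between the numbers $|w_i-w_j|$ are the same on all levels. Indeed, if $|w_i-w_j|$ and $|w_i-w_k|$ crossed, then $|w_j-w_k|$ would not be a monomial. Hence *$\mu_{rr'}$ is a monomial function of the level*.

On an annulus in $\mathbb D_r$ we write $\operatorname{Res}_r$ for the coefficient of $dt/t$. We define $\theta_r(F)$ as before for any function $F$ invertible on the annulus, letting $\partial$ act on Laurent coefficients.

**Lemma 6.1.** *Let $S$ be a set of annuli of a tube. Assume that on some irrational level $\|\Omega\|<1$ near the boundary, and that $\mu_{rr'}<1$ for $r\in S$, $r'\notin S$. Then for every analytic function $h$ on the tube with $|h|\le1$,*
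$$\Big|\sum_{r\in S}\operatorname{Res}_r(h\omega)\Big|<1 .$$

*Proof.* Around each sheet of $S$ take a closed disc slightly smaller than the largest open one containing only sheets of $S$. At its Gauss point $\|\Omega\|<1$. The sum of the residues of $h\Omega/d\log u$ in this disc is bounded by that number. So the trace of $h\omega/d\log u$ over $S$ has absolute value less than $1$. The sum in question is its constant Laurent coefficient. ∎

### 6.2. A chain of tubes

Fix $I,\mathbb B',L,Q$ as in 5.4. Let $\Delta\subset\mathbb B'_Q$ be the disc given by a point of $C$, and let $\phi$ be its equation. On every other piece over $Q$ the function $\phi$ is invertible. So $|\phi|$ is constant on discs and is a monomial in $|t|$ on annuli. On the annulus of $r\in I$ it increases from a value $\ell_r<1$ at the core to $1$ at the bubble, because $L\ne C_0$.

**Lemma 6.2.** *Let $0<\ell_0<1$. For some $\ell_1>\ell_0$ the set $\{|\phi|<\ell_1\}$ is an open unit bidisc with coordinates $(z,w)$. There are $k\ge1$ and $\epsilon\geq 0$ with $\ell_1\epsilon^k\le\ell_0$ such that*
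$$|\phi|=\ell_1|z|^k\ \text{ for }|z|\ge\epsilon,\qquad |\phi|<\ell_1\epsilon^k\ \text{ for }|z|<\epsilon .$$
*On $\{|w|\le\eta\}$ with $\eta<1$, the equality persists for $|z|$ slightly smaller than $\epsilon$.*

*Proof.* By 5.1(i) and Weierstrass preparation, there are coordinates on $\mathbb B'_Q$ in which, up to a unit,
$$\phi=z^k+a_2(w)z^{k-2}+\dots+a_k(w),\qquad \bar a_i=0.$$
Put $\epsilon=\max|a_i|^{1/i}$, using sup norms. For $k=1$ put $\epsilon=0$.

If $k>1$, rescale $z$ by $\epsilon$ and $\phi$ by $\epsilon^k$. By irreducibility and Hensel's lemma, $\phi(z,0)$ then reduces to the $k$-th power of a linear polynomial. This power is $z^k$, because the term $z^{k-1}$ is missing. The assertions on $|\phi|$ follow, with $\ell_1=1$.

If $\epsilon^k>\ell_0$, repeat the argument in the bidisc $\{|\phi|<\epsilon^k\}$. There $\phi$ again reduces to a power of a smooth branch. The exponent is smaller than $k$, since $z^{k-1}$ is missing and some $a_i$ survives. So the process stops. ∎

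We now cover the path from the core to a place $r\in I$ by tubes.

**Inner tubes.** Let $\ell_r<\ell_0<1$ and take coordinates as in 6.2. Let $\eta$ be close to $1$, and let $J$ be a short interval around the value of $|z|$ corresponding to $\ell_0$. Then $\{|z|\in J,\ |w|<\eta\}$ is a tube. Its annuli come from exactly those pieces on which $|\phi|$ takes values on both sides of $\ell_0$.

Indeed, all other pieces miss this set when $J$ is short, except possibly those with $|\phi|\equiv\ell_0$. The equation of such a piece is invertible above and below the level $\ell_0$, and also on the annulus of $r$. It thus has the same dominant monomial on both sides, and is invertible throughout.

For irrational $\ell_0$ we may take $\eta=1$. So all the levels involved lie in the trees $\{|\phi|=\ell\}$, and we use $\ell=|\phi|$ to label them.

Let $\sigma(\ell)$ be the size of the bidisc $\{|\phi|<\ell\}$, extended to irrational $\ell$ by continuity. It is non-increasing in $\ell$, and it is the limit of $\|\Omega\|$ at the boundary of the level $\ell$. For $\ell>\ell_r$ this bidisc contains $\Delta$ and part of the annulus of $r$, and these share a branch by 5.1(ii). So 5.2 gives
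$$\sigma(\ell)<1\quad\text{for }\ell_r<\ell\le1.\tag{6.2}$$

**The middle tube.** Lift an equation of $L$ to a polynomial $w$. Lift the coordinate of $L\setminus Q\cong\mathbb C^*$ vanishing at $Q$ to a rational function $u$. The map $(u,w)$ is étale along $L\setminus Q$. For $\eta<1$ it therefore identifies the part $|w|\le\eta$ of the set of points reducing to $L\setminus Q$ with $\{|u|=1,\ |w|\le\eta\}$. This identification extends to neighborhoods [Bt, 1.3.7].

For $\eta$ close to $1$ we obtain a tube $\mathcal T$ around the level $|u|=1$. By 5.4, its annuli are those of the places in $I$. By (6.2) with $\ell=1$, we may assume that $\|\Omega\|<1$ near its boundary.

After shortening $\mathcal T$, we have $|\phi|=|u|^m$ on its part $|u|<1$. On its part $|u|>1$ we have $\rho^{pq}=|P|=|u|^{m'}$. Here $m,m'>0$ are the order of $\bar\phi$ and the degree of $\bar P$ on $L$.

**Outer tubes.** All places in $I$ have the same direction. By symmetry assume that it is $[1:c]$. Consider the region
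$$\{|x|>1,\ |y^p/x^q-c|<1\}.$$
If $c\ne0$ it is a tube, with $u$ a monomial of weight $1$. If $c=0$ its irrational levels $\{|x|=\ell\}$ are again discs, and near each level a slightly smaller region $\{|x|\in J,\ |y|<\eta\}$ is a tube with the same annuli. The levels of $\mathcal T$ with $|u|>1$ lie in the levels of this region.

**Proposition 6.3.** *Let $W$ be a cluster and $r\in I\cap W$. Let $r'\notin I\cap W$ be a place whose annulus in $\mathbb B'$ lies over $Q$. Then $\mu_{rr'}<1$ on every irrational level of the above tubes which meets both annuli.*

*Proof.* The tubes overlap and their levels are nested. So $\mu_{rr'}$ is a single monomial function of the value of $|t|$ at $\xi_r$, on the whole interval where it is defined. It suffices to show that its limit is at most $1$ at the inner end of this interval and less than $1$ at the outer end.

If the interval starts at $\ell_r$, we use $\mu_{rr'}\le|\omega/d\log t|$, which tends to $1$ at the core.

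Suppose the interval starts or ends at some $\ell\in(\ell_r,1)$. Then the annulus of $r'$ ends there, so $|w|\to1$ on it, while $|w|$ stays away from $1$ on the annulus of $r$. The distance between their sheets tends to $1$. By (6.1) and (6.2), $\mu_{rr'}\to\sigma(\ell)<1$. The same holds if the interval reaches $\ell=1$ and $r'\notin I$, since the two annuli then have different branches at this end.

The remaining case is $r'\in I\setminus W$, where the interval extends to infinity. Take coordinates $(u,v)$ on $X$ at the point $W\cap D_+$, with $W=\{u=0\}$ and $D_+=\{v=0\}$. For a fixed small $\epsilon$, the set $\{|u|=\epsilon,\ |v|\le\epsilon\}$ separates $W$ from the rest of $D$ in a neighborhood of $D$.

As the level tends to infinity, the segment joining $\xi_r$ to $\xi_{r'}$ approaches $D$, and its endpoints tend to $r$ and $r'$. It must therefore meet this set, at points where $|v|\to0$. There $\|\Omega\|\le\mathrm{const}\cdot|v|^a$, where $a>0$ is the coefficient of $\{v=0\}$ in $Z$. Hence $\mu_{rr'}\to0$. ∎

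### 6.3. End of the proof of Proposition 4.1

We prove (5.1). Write $\equiv$ for equality up to terms of absolute value less than $1$.

Suppose $F$ is invertible on $\{\alpha<|t|<1\}\subset\mathbb D_r$ and $|F|\to|s|^a$ as $|t|\to1$. Then $F=ct^m\exp h$ with $|c|=|s|^a$ and $|h|<1$. Since $\omega$ is defined over $\mathbb C$, we have $|\operatorname{Res}_r(h\omega)|\le1$, and
$$\theta_r(F)=\frac{\partial c}{c}\operatorname{Res}_r\omega+\partial\operatorname{Res}_r(h\omega)\equiv a\operatorname{Res}_r\omega.\tag{6.3}$$
By (5.2), this gives $\theta_r(P)\equiv0$ whenever $\alpha_r=1$. It remains to show that $\sum_{r\in S}\theta_r(P)\equiv0$ for $S=I\cap W$, where $I$ is any group.

On an irrational inner level $\ell$, apply 6.1 with $h=1$ to the set $\{r\in S:\ell_r<\ell\}$. The hypotheses hold by (6.2) and 6.3. The sum of the numbers $\operatorname{Res}_r\omega$ over this set is then a complex number of absolute value less than $1$ in $\mathbb K$, so it is zero. This holds for all such $\ell$, so $\sum_{r\in S}\log(\ell_r)\operatorname{Res}_r\omega=0$. By (6.3),
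$$\sum_{r\in S}\theta_r(\phi)\equiv0 .$$

On the part $|u|<1$ of $\mathcal T$ we have $\phi=cu^m\exp h$ with $|c|=1$ and $|h|<1$. Lemma 6.1 gives
$$\sum_{r\in S}\big(\theta_r(\phi)-m\,\theta_r(u)\big)=\frac{\partial c}c\sum_{r\in S}\operatorname{Res}_r\omega+\partial\sum_{r\in S}\operatorname{Res}_r(h\omega)\equiv0.$$
On the part $|u|>1$ the same computation gives
$$\sum_{r\in S}\big(\theta_r(P)-m'\theta_r(u)\big)\equiv0.$$
By (5.2), $P$ has no zeros on $\{0<|t|<\alpha_r\}$, so the residue of $\omega\,\partial P/P$ on this annulus is its residue at $r$. The three congruences give $\sum_{r\in S}\theta_r(P)\equiv0$. This proves (5.1), and with it Proposition 4.1. ∎

## 7. Finiteness

**Proposition 7.1.** *For a fixed curve $C$ and a fixed $d$, the embeddings of degree at most $d$ satisfying (U) or (F) form finitely many equivalence classes.*

*Proof.* The pairs $(x,y)$ giving such embeddings lie in a finite dimensional vector space of pairs of functions on $C$. Suppose there is an infinite set of pairwise inequivalent ones. Let $T$ be an irreducible component of positive dimension of its Zariski closure. Being a closed embedding is a constructible condition, so it holds on a dense open subset of $T$.

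Replace $T$ by a smooth irreducible variety, étale over an open subset. We may then assume that there is a simultaneous minimal completion, that the coefficients of $Z$ are constant, and that the groups $H^1(X,T_X(-\log D)(-E))$ form a vector bundle. In case (F), all members of this family are of the first kind.

By 4.1, the Kodaira–Spencer map vanishes along every curve in $T$, hence identically. So vector fields on $T$ lift locally to fields on the total space which are tangent to the boundary and respect the product structure of $E\times T$. Their flows give isomorphisms between nearby pairs $(X,D)$ which are the identity on $E$. These isomorphisms are algebraic by GAGA, and they restrict to automorphisms of $\mathbb C^2$. Since $T$ is connected, all its members are equivalent, a contradiction. ∎

*Proof of Theorems 1.2 and 1.4.* Theorem 1.2(2) is 7.1. Theorems 1.2(1) and 1.4 follow from 3.3 and 7.1. By 1.2(1), if $C$ has infinitely many embeddings then one of them has a good asymptote.

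Conversely, let $\{x=0\}$ be a good asymptote. By (U) it meets $C$ transversally in one point $z$. Then $(x,(y-y(z))/x)$ is again an embedding, with the same good asymptote. After $k$ such steps the equation is
$$f_k=x^{-k}f(x,x^ky+p_k(x))$$
for some polynomial $p_k$. A general fiber of $f_k$ is birational to the curve $f=cx^k$.

Since $g\ge1$, we have $\deg_yf\ge2$. So $\{f_y=0\}$ has a non-vertical component, on which $f/x^k$ has degree at least $k-\mathrm{const}$. The projection of the curve $f=cx^k$ to the $x$-axis thus has fixed degree and an unbounded number of ramification points. Hence the genus of the general fiber of $f_k$ is unbounded. This genus is an invariant of the embedding, which proves 1.2(3). ∎

*Proof of Corollary 1.3.* Such a curve satisfies (U). The equation of a good asymptote would have at most one zero on $C$, so it would be constant there, and $C$ would be a line. Hence all embeddings are sporadic, and 1.2(1) applies. ∎
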